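\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ocat}{\mathcal{O}}
\newcommand{\Weyl}{\mathbf{A}}
\newcommand{\Ca}{\mathsf{C}}
\newcommand{\param}{\mathfrak{c}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\quo}{/\!/}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\VA}{\operatorname{V}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}
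\title[Localization for quiver varieties of type A]{A short proof of the localization theorems for quantized quiver varieties of type A}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a new proof of Losev's theorem describing exactly when abelian and derived localization hold for quantized Nakajima quiver varieties of finite and affine type A. It rests on two observations. First, if the stability condition is chosen close to the real part of the quantization parameter, then the exactness criterion of McGerty and Nevins always applies. Second, at a regular parameter, the highest weights attached to the torus fixed points are pairwise distinct. We check this by an explicit computation.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Localization theorems}
By a theorem of Beilinson and Bernstein \cite{BB}, twisted $D$-modules on a flag variety are the same thing as modules over their algebra of global sections, provided the twist is regular and dominant. One can look for such a statement for any quantized conical symplectic resolution, see \cite{BPW}. In \cite[Section 1.3]{L} Losev formulates three conjectures on when it holds, for abelian and for derived categories. His main theorem, \cite[Theorem 5.1.1]{L}, confirms them for quiver varieties of finite and affine type A. Our purpose is to give a simpler proof of that theorem.

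\subsection{Quiver varieties of type A}\label{SS_setting}
Consider the quiver with vertex set $\Z/\ell\Z$, $\ell\geqslant 1$, and arrows $i-1\rightarrow i$. Fix spaces $V_i,W_i$ of dimensions $v_i,w_i$ with $r:=\sum w_i>0$. Finite type A is the case when $v$ and $w$ both vanish at some vertex. Set
$$R=\bigoplus_i\Hom(V_{i-1},V_i)\oplus\bigoplus_i\Hom(V_i,W_i),\qquad E=T^*R,\qquad G=\prod_i\GL(V_i).$$
Let $\mu:E\rightarrow\g^*$ be the moment map, $\Weyl=D(R)$ the Weyl algebra of $E$, and $\Phi:\g\rightarrow\Weyl$ the symmetrized quantum comoment map. The characters of $G$ and of $\g$ form $\Z^\ell$ and $\param:=\C^\ell$, respectively.

We call $\theta\in\Z^\ell$ {\it generic} if $\theta\cdot\alpha\neq0$ for all dimension vectors $0<\alpha\leqslant v$. For such $\theta$ we have the smooth quiver variety $X^\theta=\M^\theta(v,w)=\mu^{-1}(0)\quo^\theta G$. Whether it is empty does not depend on $\theta$, so we write $\M(v,w)\neq\varnothing$. For $\lambda\in\param$, quantum Hamiltonian reduction gives the algebra
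$$\A_\lambda=\big(\Weyl/\Weyl(\Phi-\lambda)(\g)\big)^G,$$
a quantization $\A^\theta_\lambda$ of $X^\theta$, and the global section functor $\Gamma^\theta_\lambda:\Coh(\A^\theta_\lambda)\rightarrow\A_\lambda\operatorname{-mod}$. {\it Abelian localization} means that $\Gamma^\theta_\lambda$ is an equivalence. {\it Derived localization} means that $R\Gamma^\theta_\lambda$ is an equivalence of bounded derived categories.

Put
$$(\alpha,\alpha')=\sum_i(\alpha_i-\alpha_{i-1})(\alpha'_i-\alpha'_{i-1}),\qquad \nu_i=w_i+v_{i-1}+v_{i+1}-2v_i.$$
As in \cite{L}, we assume that $\nu$ is dominant, i.e., all $\nu_i\geqslant0$. This loses nothing, because of the reflection isomorphisms, \cite[Section 2.1.3]{BL}. The positive roots are the sums of coordinate vectors $\epsilon_e+\dots+\epsilon_{f-1}$, where $e<f$ are integers. Such a root is real if $\ell\nmid f-e$, and is a multiple of $\delta=(1,\dots,1)$ otherwise. Since $\nu\cdot\delta=r$, the number
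$$\Delta(\alpha):=\tfrac12\big(\nu\cdot\alpha+(\alpha,\alpha)\big)$$
is positive for every dimension vector $\alpha\neq0$.

\begin{defi}\label{defi:resonant}
A vector $0<\alpha\leqslant v$ with $\M(v-\alpha,w)\neq\varnothing$ is {\it resonant} for $\lambda$ if one of the following holds:
\begin{itemize}
\item $\alpha=m\beta$ for a real root $\beta$, and $\lambda\cdot\beta-\frac12\nu\cdot\beta\in\Z$;
\item $\alpha=m\delta$, the number $\lambda\cdot\delta-\frac r2$ is rational with denominator exactly $m$, and $(m,r)\neq(1,1)$.
\end{itemize}
We say that $\lambda$ is {\it regular} if $|\lambda\cdot\alpha|\geqslant\Delta(\alpha)$ for all resonant $\alpha$.
\end{defi}

Resonance depends only on the coset $\lambda+\Z^\ell$.

\begin{Thm}[Losev]\label{Thm:main}
Let $\lambda\in\param$ and let $\theta$ be generic.
\begin{enumerate}
\item Abelian localization holds for $\A^\theta_\lambda$ if and only if
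\begin{equation}\label{eq:main}
\sgn(\theta\cdot\alpha)\,\lambda\cdot\alpha\geqslant\Delta(\alpha)\quad\text{for all resonant }\alpha.
\end{equation}
\item The following are equivalent: $\lambda$ is regular; $\A_\lambda$ has finite homological dimension; derived localization holds for $\A_\lambda^\theta$.
\end{enumerate}
\end{Thm}

This is \cite[Theorem 5.1.1]{L} written out explicitly. Indeed, the non-regular parameters form the union of the singular hyperplanes listed in \cite[Section 2.5.3]{L}. The hyperplanes $\alpha^\perp$ with $\alpha$ resonant are the classical walls relevant for $\lambda$. And (\ref{eq:main}) says that $\lambda$ is regular and $\theta$ lies in the chamber it determines.

\subsection{Known results}
Special cases preceding \cite{L} include Hilbert schemes \cite{GS,KR}, Gieseker spaces \cite{Gies}, and the aspherical locus of cyclotomic Cherednik algebras \cite{DG}. We do not use them. The equivalence of the last two conditions in (2) is due to McGerty and Nevins \cite{MN_derived}, and we quote it.

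The only proof of the whole theorem that we know of is in \cite{L}. There, exactness of $\Gamma^\theta_\lambda$ comes from tilting generators built in characteristic $p$, with a rank 1 summand supplied by the theory of Coulomb branches. The simple objects of category $\Ocat$ are then counted using deformed highest weight categories, known cases of Hikita's conjecture, and a separate study of Gieseker spaces. None of these tools appears below. The two intermediate results \cite[Theorems 1.5.1, 1.6.4]{L} also apply to other resolutions; we neither use nor reprove them.

\subsection{Our approach}
We keep the outer frame of \cite{L}: prove exactness, count simple objects in category $\Ocat$, and pass to all modules by restricting to slices. The first two steps are done differently.

In Section \ref{S_exact} we use the exactness criterion of \cite{MN_exact}. For an arbitrary $\theta$ it is not sharp. However, it holds automatically when $\theta$ is close to the ray through $\Re\lambda$, and it holds with enough room to let us move $\theta$ across the non-resonant walls afterwards.

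In Section \ref{S_hw} we attach a highest weight to every torus fixed point and evaluate it on a family of Casimir elements. The answer is encoded by lattice paths. Regularity restricts how two paths can meet, and this forces the highest weights to be distinct. Studying highest weights through a Gelfand--Tsetlin type subalgebra is an old idea, see \cite{BK,DG,KTWWY}. Our Casimir elements are modelled on the integrable system of \cite{NT}, and our labelling of fixed points is the usual one by Maya diagrams, compare to \cite{Nak_bow}.

Section \ref{S_proof} combines these two results. The slice arguments there follow \cite{BL,modular} and \cite[Section 5.4]{L}.

\section{Preliminaries}
Here we state the general facts that we take from the literature. All of them predate \cite{L}.

\subsection{Hamiltonian reduction}\label{SS_reduction}
Since $\nu$ is dominant, $\mu$ is flat, $X^\theta$ is a symplectic resolution of $\mu^{-1}(0)\quo G$, and $\Gamma(\A^\theta_\lambda)=\A_\lambda$, see \cite{CB} and \cite[Section 2]{BL}.

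Let $\mathcal C_\lambda$ be the category of finitely generated $\Weyl$-modules on which $\Phi-\lambda$ integrates to an action of $G$. The functor
$$M\mapsto M^\lambda:=\{m\in M\mid\Phi(\xi)m=\lambda(\xi)m\text{ for all }\xi\in\g\}$$
is exact and is represented by $\Weyl/\Weyl(\Phi-\lambda)(\g)$. We call $M$ {\it unstable} if its singular support has no $\theta$-semistable points. Equivalently, $M^{\lambda+N\theta}=0$ for $N\gg0$, so either the order or the Bernstein filtration can be used here. Microlocal reduction $\pi^\theta$ identifies $\Coh(\A_\lambda^\theta)$ with the quotient of $\mathcal C_\lambda$ by the unstable modules, and sends $\Weyl/\Weyl(\Phi-\lambda)(\g)$ to $\A^\theta_\lambda$, \cite[Section 2]{BL}.

By \cite[Theorem 1.1]{MN_derived}, derived localization holds for $\A^\theta_\lambda$ if and only if $\A_\lambda$ has finite homological dimension.

\subsection{Translation bimodules}\label{SS_translation}
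For $\chi\in\Z^\ell$, the line bundle $O(\chi)$ quantizes to an $\A^\theta_{\lambda+\chi}$-$\A^\theta_\lambda$-bimodule $\A^\theta_{\lambda,\chi}$. Tensoring with it is an equivalence $F\mapsto F(\chi)$. The same construction over $\param$ gives, on taking global sections, an algebra $\A_\param$ and a bimodule $\A_{\param,\chi}$. Let $\A_{\lambda,\chi}$ be the specialization of the latter. We need the following results of \cite[Propositions 6.23, 6.24, 6.26 and Section 5.3]{BPW}.
\begin{itemize}
\item The bimodule $\A_{\param,\chi}$ is Harish-Chandra and does not depend on $\theta$.
\item If $\Gamma^\theta_{\lambda+\chi}$ is exact, then $\A_{\lambda,\chi}=\Gamma(\A^\theta_{\lambda,\chi})$.
\item Abelian localization holds for $\A^\theta_{\lambda+N\theta}$ when $N\gg0$.
\end{itemize}
We write $\lambda\sim\lambda+\chi$ if both multiplication maps
\begin{equation}\label{eq:mult}
\A_{\lambda+\chi,-\chi}\otimes\A_{\lambda,\chi}\rightarrow\A_\lambda,\qquad
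\A_{\lambda,\chi}\otimes\A_{\lambda+\chi,-\chi}\rightarrow\A_{\lambda+\chi}
\end{equation}
are onto. This relation does not involve $\theta$.

\begin{Lem}\label{Lem:translation}
Assume abelian localization for $\A^\theta_{\lambda+\chi}$, and use $F\mapsto\Gamma(F(\chi))$ to identify $\Coh(\A^\theta_\lambda)$ with $\A_{\lambda+\chi}\operatorname{-mod}$. Then $\Gamma^\theta_\lambda=\Hom(\A_{\lambda,\chi},\bullet)$. If this functor is exact, it equals $\A_{\lambda+\chi,-\chi}\otimes_{\A_{\lambda+\chi}}\bullet$. It is an equivalence if and only if $\lambda\sim\lambda+\chi$.
\end{Lem}
\begin{proof}
The identification sends $\A^\theta_\lambda$ to $\A_{\lambda,\chi}$ and $\A^\theta_{\lambda+\chi,-\chi}$ to $\A_{\lambda+\chi}$. This gives the first claim. If $\Gamma^\theta_\lambda$ is exact, it also shows that $\A_{\lambda,\chi}$ is projective with dual $\A_{\lambda+\chi,-\chi}$. The rest is Morita theory.
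\end{proof}

\subsection{Slices and restriction functors}\label{SS_slices}
The references for this section are \cite[Section 6]{Nak}, \cite[Theorem 1.2]{CB} and \cite[Sections 2, 3]{BL}.

Let $\zeta\in\param$. A point $y\in Y_\zeta:=\mu^{-1}(\zeta)\quo G$ is a semisimple representation. It has one framed summand, of dimension $v^0$, and distinct unframed simple summands of dimensions $v^j$ and multiplicities $n_j$, $j\geqslant1$. The {\it slice} at $y$ is the quiver variety with vertices $j$, dimensions $n_j$ and framings $w\cdot v^j-(v^0,v^j)$. Its quiver has $-(v^j,v^k)$ edges between $j\neq k$ and $1-\frac12(v^j,v^j)$ loops at $j$. Parameters restrict by $\lambda\mapsto(\lambda\cdot v^j)_j$. For any $v,w$, dominant or not, the fiber of $\mu^{-1}(\zeta)\quo^\theta G$ over $y$ is the central fiber of the slice.

The connected components of the slice quiver will be called {\it factors}. We meet two situations.
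\begin{itemize}
\item[(S1)] $\zeta=0$. Each summand of dimension $\delta$ gives a Jordan quiver with framing $r$. The other summands have dimensions $\epsilon_i$. We regard them as a single factor: the original cyclic quiver with framing $w_i-(v^0,\epsilon_i)\geqslant0$, whose total is again $r$.
\item[(S2)] $\zeta$ is very general in $\beta^\perp$, where $\beta$ is a positive real root or $\delta$. All unframed simple representations have dimension $\beta$. There is exactly one if $\beta$ is real, and there are infinitely many if $\beta=\delta$. A summand of multiplicity $n$ gives a factor with one vertex and framing $\nu\cdot\beta+n(\beta,\beta)$. It has a loop exactly when $\beta=\delta$.
\end{itemize}
The vector $\nu$ of the slice is $(\nu\cdot v^j)_j$. So every factor is as in Section \ref{SS_setting}, and the map $\alpha\mapsto\sum\alpha_jv^j$ preserves $\Delta$.

There is a restriction functor $K\mapsto K_{\dagger,y}$ from Harish-Chandra $\A_\param$-bimodules to Harish-Chandra bimodules for the slice, see \cite[Section 3]{BL} and also \cite[Section 2.4]{modular}. It has the following properties.
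\begin{itemize}
\item[(R1)] It is exact, $\C[\param]$-linear and monoidal.
\item[(R2)] For generic $\chi$, it sends $\A_{\param,\pm\chi}$, with their multiplication maps, to the translation bimodules of the slice.
\item[(R3)] The associated variety $\VA(K_{\dagger,y})$ is the slice to $\VA(K)$ at $y$. In particular, $K_{\dagger,y}\neq0$ if and only if $y\in\VA(K)$.
\end{itemize}
Finally, by \cite[Proposition 2.6]{catO}:
\begin{itemize}
\item[(R4)] The set of $\lambda\in\param$ where $K$ has a nonzero specialization is Zariski closed. Its asymptotic cone is the image of $\VA(K)$ in $\param$.
\end{itemize}

\subsection{Categories $\Ocat$}\label{SS_O}
Let $\tau$ be a Hamiltonian $\C^\times$-action on $X=X^\theta$ with finitely many fixed points. It grades $\A_\lambda$. The category $\Ocat_\tau(\A_\lambda)$ consists of the finitely generated modules on which $\A_\lambda^{>0}$ is locally nilpotent. Its simple objects correspond to the simple modules over
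$$\Ca_\tau(\A_\lambda)=\A^0_\lambda\Big/\sum_{k>0}\A_\lambda^{-k}\A_\lambda^k.$$
By \cite[Proposition 5.3]{BLPW}, the category $\Ocat_\tau(\A_{\lambda+N\theta})$ has exactly $|X^\tau|$ simple objects for $N\gg0$.

\section{Exactness of global section functor}\label{S_exact}
\subsection{The criterion of McGerty and Nevins}
For a one-parameter subgroup $\gamma$ of $G$ put
$$\Delta(\gamma)=\tfrac12\sum_{\omega\text{ weight of }R}|\omega(\gamma)|-\tfrac12\sum_{\omega\text{ root of }G}|\omega(\gamma)|.$$
If $\gamma$ has weight $1$ on a subspace of $V$ of dimension $\alpha$ and weight $0$ on a complement, then $\Delta(\gamma)=\frac12\big(w\cdot\alpha-(\alpha,v-\alpha)\big)=\Delta(\alpha)$.

We call $\gamma$ a {\it Kirwan--Ness subgroup} if, for some $\theta$-unstable $x\in E$, it maximizes $\theta(\gamma)/\|\gamma\|$ among the subgroups for which $\lim_{t\rightarrow0}\gamma(t)x$ exists. The norm comes from the trace form, and the maximum is positive.

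\begin{Thm}[{\cite[Theorem 1.2]{MN_exact}}]\label{Thm:MN}
If $\lambda(\gamma)+\Delta(\gamma)\notin\Z_{\leqslant0}$ for all Kirwan--Ness subgroups $\gamma$, then $M^\lambda=0$ for every unstable $M\in\mathcal C_\lambda$.
\end{Thm}

The parameter $c$ of \cite{MN_exact} is our $-\lambda$. To see the signs, take $G=\C^\times$, $\theta>0$, and $M=\C[x]$ with $x$ of weight $-1$. This module is unstable, and the eigenvalues of $\Phi(1)$ on it are $-\frac12,-\frac32,\dots$.

\subsection{Main result}
\begin{defi}
Let $\theta$ be generic. The pair $(\lambda,\theta)$ is {\it admissible} if
$$\sgn(\theta\cdot\alpha)\Re\lambda\cdot\alpha>-\Delta(\alpha)\quad\text{for all }0<\alpha\leqslant v.$$
\end{defi}

Since $\Delta(\alpha)>0$, every $\lambda$ belongs to an admissible pair: take $\theta$ in a chamber of the arrangement $\{\alpha^\perp\mid0<\alpha\leqslant v\}$ whose closure contains $\Re\lambda$.

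\begin{Prop}\label{Prop:exact}
If $(\lambda,\theta)$ is admissible, then $\Gamma^\theta_\lambda(\pi^\theta M)=M^\lambda$ for all $M\in\mathcal C_\lambda$, and $\Gamma^\theta_\lambda$ is exact.
\end{Prop}
\begin{proof}
Let $\gamma$ be a Kirwan--Ness subgroup, and let $\alpha^t$ be the dimension vector of its weight $t$ subspace in $V$. The weights of $\gamma$ on $E$ have the form $t-t'$ or $\pm t$. So a small rational perturbation of one weight $t\neq0$ changes none of their signs. By maximality, the derivative of $\theta(\gamma)/\|\gamma\|$ in this direction is zero. Therefore $\theta\cdot\alpha^t$ has the sign of $t$ whenever $t\neq0$ and $\alpha^t\neq0$.

For $s>0$ put $\alpha^\pm_s=\sum_{\pm t>s}\alpha^t$. Each of these vectors is either zero or satisfies $\pm\theta\cdot\alpha_s^\pm>0$. Writing $t$, $|t|$ and $|t-t'|$ as integrals of indicator functions, we get
$$\Re\lambda(\gamma)+\Delta(\gamma)=\sum_\pm\int_0^\infty\big(\pm\Re\lambda\cdot\alpha^\pm_s+\Delta(\alpha^\pm_s)\big)\,ds>0.$$
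By Theorem \ref{Thm:MN}, the projective object $\Weyl/\Weyl(\Phi-\lambda)(\g)$ has no nonzero maps to unstable modules. Hence the Hom spaces from it are unchanged in the quotient category, and it stays projective there.
\end{proof}

\section{Highest weights at regular parameters}\label{S_hw}
\subsection{Main result}
Split $\bigoplus W_i$ into lines $W^a$, $a\in\Z/r\Z$. We number them so that $W^a\subset W_{s_a}$ for a nondecreasing sequence of integers $(s_a)_{a\in\Z}$ with $s_{a+r}=s_a+\ell$. Let $\tau$ act with weight $r$ on each $\Hom(V_{i-1},V_i)$ and with weight $\ell a-rs_a$ on $W^a$. We write $[P]$ for $1$ or $0$, according to whether the statement $P$ is true or false.

A $\tau$-fixed point $p\in X^\theta$ gives a grading on $V$ for which $p$ is represented by an element of $E$ of total degree $0$. For $i,a\in\Z$, let $V_i^a\subset V_i$ be the part of degree $\ell a-ri$, and let $v_i^a$ be its dimension. Note that $V_{i+\ell}^{a+r}=V_i^a$. A stable representation has no unframed direct summands, so $V_i=\bigoplus_aV_i^a$. Thus $p$ is a direct sum of $r$ representations $(V_i^a)_{i\in\Z}$ of the doubled quiver $A_\infty$, the $a$th one being framed by a line at the vertex $s_a$.

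The quiver variety of such a summand is nonempty exactly when the numbers
$$b(e,a):=v^a_e-v^a_{e-1}+[e>s_a],\qquad e\in\Z,$$
all equal $0$ or $1$, and then it is a point. This is the case of a minuscule highest weight in \cite{Nak}. So the fixed points are in bijection with the {\it diagrams of dimension $v$}. By this we mean the matrices $b:\Z^2\rightarrow\{0,1\}$ with $b(e+\ell,a+r)=b(e,a)$ that arise from finitely supported sequences $(v_i^a)_i$ with $\sum_av_i^a=v_i$. Such sequences are automatically nonnegative. This description does not use dominance, so a diagram of dimension $v'$ shows that $\M(v',w)\neq\varnothing$.

\begin{Thm}\label{Thm:hw}
Let $\lambda$ be regular. Then at least one of the algebras $\Ca_\tau(\A_\lambda)$, $\Ca_{\tau^{-1}}(\A_\lambda)$ admits $|X^\tau|$ distinct homomorphisms to $\C$.
\end{Thm}

Multiplication by $\sqrt{-1}$ on $E$ extends to an anti-automorphism of $\Weyl$ sending $\Phi$ to $-\Phi$. It identifies $\Ca_{\tau^{-1}}(\A_\lambda)$ with $\Ca_\tau(\A_{-\lambda})^{opp}$. Also, $-\lambda$ is regular whenever $\lambda$ is. So, for the rest of this section, we work with $\tau$ and assume that
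$$\Re\kappa\geqslant0,\quad\text{where }\kappa:=\lambda\cdot\delta.$$

\subsection{Construction of highest weights}
Fix a point $p$ with diagram $b$. The total degree gives decompositions $E=E_-\oplus E_0\oplus E_+$ and $\g=\g_-\oplus\lf\oplus\g_+$, and a grading on $\Weyl$. Here we view $E$ as the space of generators of $\Weyl$. Let $L\subset G$ be the subgroup with Lie algebra $\lf$, and let $\Phi_0:\lf\rightarrow\Weyl(E_0)$ be the symmetrized comoment map for the Weyl algebra of $E_0$.

Every element of positive degree lies in $\Weyl E_+$. Reduction modulo $\Weyl E_+$ is an algebra homomorphism $\pr$ from the degree $0$ part of $\Weyl$ to $\Weyl(E_0)$. Reordering the factors in $\Phi(\xi)$ gives
\begin{equation}\label{eq:pr}
\pr\Phi(\xi)=\Phi_0(\xi)-\tfrac12\tr(\xi|E_+),\qquad\xi\in\lf.
\end{equation}
Consider the character $\tilde\lambda=\lambda+\frac12\tr(\bullet|E_+)-\tr(\bullet|\g_+)$ of $\lf$. Since
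$$[i=s_a]+v^a_{i-1}+v^a_{i+1}-2v_i^a=b(i+1,a)-b(i,a),$$
its component on $\gl(V_i^a)$ is
\begin{equation}\label{eq:shift}
\lambda_i^a=\lambda_i+\tfrac12\sum_{a'}\sgn(a-a')\big(b(i+1,a')-b(i,a')\big).
\end{equation}
The quiver variety of $(E_0,L)$ is a point, so its quantization at $\tilde\lambda$ is $\C$. This gives a homomorphism $\psi:\Weyl(E_0)^L\rightarrow\C$ that kills the invariants in the left ideal $J:=\Weyl(E_0)(\Phi_0-\tilde\lambda)(\lf)$.

\begin{Lem}
The restriction of $\psi\circ\pr$ to the $\tau$-invariants in $\Weyl^G$ descends to a homomorphism $\psi_p:\Ca_\tau(\A_\lambda)\rightarrow\C$.
\end{Lem}
\begin{proof}
On $\Weyl^G$ the total degree is the $\tau$-degree, so $\pr$ kills $(\Weyl^G)^{-k}(\Weyl^G)^k$ for $k>0$.

Let $\xi_k,\xi^k$ be homogeneous bases of $\g$, dual for the trace form. By reductivity, a $G$- and $\tau$-invariant element of $\Weyl(\Phi-\lambda)(\g)$ can be written as $\sum_kf(\xi^k)(\Phi-\lambda)(\xi_k)$, where $f:\g\rightarrow\Weyl$ is $G$-equivariant and preserves degrees. The terms with $\xi_k\in\g_+$ lie in $\Weyl E_+$. A term with $\xi_k\in\g_-$ is congruent to $f([\xi^k,\xi_k])$ modulo $\Weyl E_+$, and
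$$\sum_{\xi_k\in\g_-}[\xi^k,\xi_k]=\sum_{\xi_k\in\lf}\tr(\xi_k|\g_+)\,\xi^k.$$
By (\ref{eq:pr}), our element projects to $\sum_{\xi_k\in\lf}\pr f(\xi^k)\,(\Phi_0-\tilde\lambda)(\xi_k)\in J$.
\end{proof}

\subsection{Eigenvalues of Casimir elements}
Choose $x_e\in\C$, $e\in\Z$, with $x_{e+1}-x_e=\lambda_e$. To the $e$th row of $b$ we attach the {\it path} $y_e:\Z\rightarrow\C$ given by
$$y_e(c)=x_e-\tfrac12\#\{a\leqslant c\mid b(e,a)=0\}-\tfrac12\#\{a>c\mid b(e,a)=1\}.$$
We have
\begin{equation}\label{eq:paths}
y_e(c)-y_e(c-1)=b(e,c)-\tfrac12,\qquad y_{e+\ell}(c+r)=y_e(c)+\kappa.
\end{equation}
So a path goes up or down by $\frac12$ at each step, and the paths determine $p$. Below we compute in the integral group ring of $(\C,+)$, with basis $q^z$, $z\in\C$. This ring is a domain.

\begin{Prop}\label{Prop:Casimir}
Let $p,p'$ be fixed points with paths $y_e,y'_e$. Then $y_e(c)=y'_e(c)$ if $c$ is fixed and $|e|\gg0$, and also if $e$ is fixed and $c\ll0$. If $\psi_p=\psi_{p'}$, then
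\begin{equation}\label{eq:same}
\sum_e\big(q^{y_e(c)}-q^{y'_e(c)}\big)=0\quad\text{for all }c\in\Z.
\end{equation}
\end{Prop}
\begin{proof}
Fix $c$ and put $i=s_c$. Let $\Phi_c:\gl(V_i)\rightarrow\Weyl$ be the symmetrized comoment map for the action on
$$R_c=\Hom(V_{i-1},V_i)\oplus\bigoplus_{a\leqslant c,\ s_a=i}\Hom(V_i,W^a).$$
On the first summand $\gl(V_i)$ acts through the target only, even if $\ell=1$. The map $\Phi_c$ is $G$-equivariant and has $\tau$-invariant values. So $\psi_p\circ\Phi_c$ is defined on the center of $U(\gl(V_i))$. We will compute this infinitesimal character.

We record an infinitesimal character of $\gl_n$ as a multiset $S$ of $n$ numbers, the entries of the highest weight plus $\rho$. Put
$$\langle S\rangle=\sum_{s\in S}\big(q^{s+1/2}-q^{s-1/2}\big),\qquad\{d\}=q^{d/2}-q^{-d/2}.$$
Also put
$$u(e,a)=b(e,a)-[a\leqslant c],\qquad x_e^a=x_e+\tfrac12\sum_{a'}\sgn(a-a')u(e,a').$$
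For fixed $e$, only finitely many $u(e,a)$ are nonzero. By (\ref{eq:shift}), $x^a_{e+1}-x^a_e=\lambda^a_e$.

{\it Step 1}. Fix $a$. The action of $\gl(V_j^a)$ on any set of arrows of the $a$th summand gives, via $\psi$, an infinitesimal character. Let $S_j^{in}$ be the one for $\Hom(V^a_{j-1},V^a_j)$, and let $-S_j^{out}$ be the one for $\Hom(V_j^a,V^a_{j+1})$. We claim that
\begin{equation}\label{eq:Capelli}
\langle S_j^{in}\rangle-\langle S_{j-1}^{out}\rangle=\{v_j^a-v_{j-1}^a\}.
\end{equation}
This is the Capelli identity. Indeed, for spaces $U,U'$ of dimensions $n,n'$, the module $\operatorname{Sym}(U'\otimes U^*)=\bigoplus_\pi S^\pi U'\otimes(S^\pi U)^*$ over the Weyl algebra is faithful. On the summand labelled by a partition $\pi$, the infinitesimal character of $\gl(U')$ has entries $\pi_k-k+\frac12(n+n'+1)$, $k\leqslant n'$. The negative of the one for $\gl(U)$ has the same entries for $k\leqslant n$. So the two differ by a string of $|n-n'|$ numbers spaced by $1$ and centered at $0$. This is a relation between power sums that does not involve $\pi$. Hence it holds in the Weyl algebra, and we can apply $\psi$.

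Next, $\psi$ kills the invariants in $J$. So the action of $\gl(V_j^a)$ on all arrows other than $\Hom(V_j^a,V_{j+1}^a)$, framing included, has infinitesimal character $S_j^{out}+\lambda_j^a$. In particular, $S_j^{in}=S_j^{out}+\lambda^a_j$ for $j\neq s_a$.

{\it Step 2}. Let $S^a$ be the infinitesimal character of $\gl(V_i^a)$ for the degree $0$ part of $R_c$. If $a>c$, then $S^a=S_i^{in}$ and $s_a\geqslant i$. If $a\leqslant c$, then $S^a=S_i^{out}+\lambda_i^a$ and $s_a\leqslant i$. Multiply (\ref{eq:Capelli}) by $q^{x_j^a}$. Sum over $j\leqslant i$ in the first case and over $j>i$ in the second. In these ranges $v_j^a-v^a_{j-1}=u(j,a)$, and the sums telescope:
\begin{equation}\label{eq:piece}
q^{x_i^a}\langle S^a\rangle=
\begin{cases}
\phantom{-}\sum_{e\leqslant i}q^{x_e^a}\{u(e,a)\},&a>c,\\
-\sum_{e>i}q^{x_e^a}\{u(e,a)\},&a\leqslant c.
\end{cases}
\end{equation}

{\it Step 3}. Let $S$ be the infinitesimal character $\psi_p\circ\Phi_c$. To compute it, project the center of $U(\gl(V_i))$ to $U(\bigoplus_a\gl(V_i^a))$ by the Harish-Chandra homomorphism, and then apply the analog of (\ref{eq:pr}) for $R_c$. We find that $S$ is the union of the multisets $S^a$, each shifted by
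$$\tfrac12\sum_{a'}\sgn(a-a')\big(v_i^{a'}-v^{a'}_{i-1}-[s_{a'}=i,\ a'\leqslant c]\big).$$
The first term in the parentheses is the $\rho$-shift, and the other two come from $R_c$. Together they equal $u(i,a')$, so the shift is $x_i^a-x_i$. Hence $q^{x_i}\langle S\rangle$ is the sum of (\ref{eq:piece}) over all $a$.

{\it Step 4}. Put $t_e(a)=x_e+\frac12\sum_{a'\leqslant a}u(e,a')-\frac12\sum_{a'>a}u(e,a')$. Then $t_e(c)=y_e(c)$ and $q^{x_e^a}\{u(e,a)\}=q^{t_e(a)}-q^{t_e(a-1)}$. So the sum over $a$ telescopes as well:
$$q^{x_i}\langle S\rangle=\sum_{e\leqslant i}\big(q^{t_e(+\infty)}-q^{y_e(c)}\big)+\sum_{e>i}\big(q^{t_e(-\infty)}-q^{y_e(c)}\big).$$
Only finitely many terms are nonzero. The numbers $t_e(\pm\infty)=x_e\pm\frac12\sum_au(e,a)$ do not depend on $p$, because
$$\sum_au(e,a)=v_e-v_{e-1}+\sum_a\big([e>s_a]-[a\leqslant c]\big).$$
Finally, $y_e(c)=t_e(-\infty)$ when $e$ is fixed and $c\ll0$. All claims follow.
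\end{proof}

\begin{Ex}
For $\operatorname{Hilb}_2(\C^2)$ take $s_a=a$ and $x_e=e\lambda$. At $c=0$ the paths of the two fixed points differ only for $e=0,2$. The values there are $(-\frac12,2\lambda-\frac32)$ and $(-\frac32,2\lambda-\frac12)$. They agree as multisets only for $\lambda=0$, the unique non-regular parameter.
\end{Ex}

\subsection{Recovering the paths}
Choose $h_e\in\C$, $e\in\Z$, with $h_{e+1}-h_e=\lambda_e+\frac12\nu_e$. Then $h_{e+\ell}=h_e+\kappa+\frac r2$. The next lemma is the only place in this section where regularity is used.

\begin{Lem}\label{Lem:separate}
Let $\lambda$ be regular. Suppose that two paths of the same diagram meet at time $c$ and are apart at time $c+1$. Then $h$ of the path that goes up exceeds $h$ of the path that goes down by a positive integer.
\end{Lem}
\begin{proof}
Let the paths be $y_e,y_f$ with $e<f$. Put $\beta=\epsilon_e+\dots+\epsilon_{f-1}$ and $D=y_f-y_e$. The steps of $D$ are $b(f,a)-b(e,a)$. Let $n_\pm$ be the number of steps equal to $\pm1$. From the definitions,
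$$n_+-n_-=\nu\cdot\beta,\qquad D(\pm\infty)=\lambda\cdot\beta\pm\tfrac12\nu\cdot\beta,\qquad D(+\infty)=h_f-h_e.$$
Since $D(c)=0$, the function $D$ is integer-valued. We must show that $D(+\infty)$ is nonzero and has the sign of $D(c+1)$. This is clear if $n_-=0$, so let $n_->0$.

A step $-1$ is a column with $b(e,a)=1$ and $b(f,a)=0$. Exchanging these two entries, along with their translates under the period $(\ell,r)$, gives a diagram of dimension $v-\beta$.

Suppose that $\beta$ is real. Then $\ell\nmid f-e$, so all $n_-$ exchanges can be made at once. Also $D(-\infty)\in\Z$. Hence $n_-\beta$ is resonant, and regularity gives
$$|D(+\infty)|+|D(-\infty)|\geqslant2|\lambda\cdot\beta|\geqslant\nu\cdot\beta+2n_-=n_++n_-.$$
But $|D(+\infty)|$ is at most the number of nonzero steps after $c$, and $|D(-\infty)|$ is at most the number of the others. So equality holds, and all nonzero steps after $c$ have the same sign.

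Suppose that $\beta=k\delta$. By (\ref{eq:paths}),
\begin{equation}\label{eq:imaginary}
D(c')=k\kappa-\big(y_e(c')-y_e(c'-kr)\big)\quad\text{for all }c'.
\end{equation}
Taking $c'=c$, we see that $\kappa\in[0,\frac r2]$ and that $\kappa-\frac r2$ is rational, with denominator $m$ dividing $k$. We have a diagram of dimension $v-k\delta$. Moving the first $1$ of a column back by $(k-m)\ell$ rows, periodically, turns it into a diagram of dimension $v-m\delta$. If $\kappa<\frac r2$, then $(m,r)\neq(1,1)$, so $m\delta$ is resonant and violates regularity. Hence $\kappa=\frac r2$. Now (\ref{eq:imaginary}) gives $D\geqslant0$, so $D(c+1)=1$, while $D(+\infty)=kr>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:hw}]
Suppose that $\psi_p=\psi_{p'}$ and $p\neq p'$. Split the sum (\ref{eq:same}) as $U+U'$, where $U$ collects the terms of the paths that go up after time $c$. Then $U+U'=0$. The same identity at time $c+1$ reads $q^{1/2}U+q^{-1/2}U'=0$. So $U=0$. Therefore, if a path goes up from some point at time $c$ in one diagram but not in the other, then some other path does so in the second diagram but not in the first.

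For each $e$ with $y_e\neq y'_e$, let $c_e$ be the last time up to which these two paths agree. Note that $c_{e+\ell}=c_e+r$. Put $z=y_e(c_e)$, and say that $y_e$ goes up from $z$ while $y'_e$ goes down; the other case is symmetric. By the previous paragraph, there is $f$ such that $y'_f$ goes up from $z$ at time $c_e$, while $y_f$ does not. Lemma \ref{Lem:separate} for $p'$ gives $h_f-h_e>0$. If we had $y_f(c_e)=z$, then $y_f$ would go down, and the lemma for $p$ would give $h_e-h_f>0$. So $y_f(c_e)\neq y'_f(c_e)$.

We have found $f$ with $y_f\neq y'_f$, $c_f<c_e$ and $h_f-h_e>0$. Repeating this, we eventually get such a pair with $f=e-k\ell$. The inequality $c_f<c_e$ gives $k>0$. Then $h_f-h_e=-k(\kappa+\frac r2)$ has negative real part, a contradiction.
\end{proof}

\section{Proof of the localization theorems}\label{S_proof}
\subsection{From categories $\Ocat$ to all modules}
\begin{Prop}\label{Prop:admissible}
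If $\lambda$ is regular and $(\lambda,\theta)$ is admissible, then abelian localization holds for $\A^\theta_\lambda$.
\end{Prop}
\begin{proof}
{\it Step 1}. Both hypotheses pass to the factors of the slices in (S1). For admissibility, this is because $\alpha\mapsto\tilde\alpha=\sum\alpha_jv^j$ preserves $\Delta$ and the pairings with $\lambda$ and $\theta$. For regularity, we also need $\M(v-\tilde\alpha,w)\neq\varnothing$ when $\alpha$ is resonant for a factor. Lower the multiplicities $n_j$ of the semisimple representation by $\alpha_j$. The result has dimension $v-\tilde\alpha$ and its slice is nonempty, which proves the claim.

Only finitely many factors occur. Fix $\chi=N\theta$, with $N$ so large that the statements for $N\gg0$ in Sections \ref{SS_translation} and \ref{SS_O} hold for $X^\theta$ and all these factors, with both $\tau$ and $\tau^{-1}$. By Proposition \ref{Prop:exact} and Lemma \ref{Lem:translation}, the module $B=\A_{\lambda,\chi}$ is projective over $\A_{\lambda+\chi}$, and
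$$\Gamma^\theta_\lambda=\Hom(B,\bullet)=\A_{\lambda+\chi,-\chi}\otimes_{\A_{\lambda+\chi}}\bullet.$$
The same is true for each factor.

{\it Step 2}. Let $\Ocat$ refer to whichever of $\tau^{\pm1}$ is provided by Theorem \ref{Thm:hw}. We claim that $\Gamma^\theta_\lambda$ kills no simple object of $\Ocat(\A_{\lambda+\chi})$.

Let $S\in\Ocat(\A_\lambda)$ be simple. The bimodule $B$ is graded and finitely generated on each side, so $B\otimes_{\A_\lambda}S$ lies in $\Ocat$. As $B$ is projective, $\Gamma^\theta_\lambda$ sends this module, and any of its simple quotients, to $S$. By Theorem \ref{Thm:hw}, there are at least $|X^\tau|$ choices of $S$. Since $\Ocat(\A_{\lambda+\chi})$ has exactly $|X^\tau|$ simple objects, the claim follows. By Step 1, it also holds for each factor.

{\it Step 3}. Let $K$ be the quotient of $\A_{\lambda+\chi}$ by the trace ideal of $B$. We need to show that $K=0$. Assume otherwise, and take $y$ in a symplectic leaf that is open in $\VA(K)$. By (R1) and (R3), $K_{\dagger,y}$ is a nonzero quotient of the slice algebra, supported on the minimal leaf. So it is the tensor product of a finite dimensional algebra and the Weyl algebra of the scalar summands of the loops.

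Tensor a simple module over the first algebra with a suitable polynomial module over the second. We get a $K_{\dagger,y}$-module that is an outer tensor product of simple objects from the categories $\Ocat$ of the factors. By Step 2, the global section functor of the slice does not kill it. On the other hand, $\A_{\lambda+\chi,-\chi}\otimes_{\A_{\lambda+\chi}}K=\Hom(B,K)=0$. By (R1) and (R2), that functor kills every $K_{\dagger,y}$-module. This is a contradiction.
\end{proof}

\subsection{Reduction to rank 1}
\begin{Lem}\label{Lem:rank1}
Let $\beta$ be a positive real root or $\delta$, and let $\chi\in\Z^\ell$ be generic. The set of $\lambda'\in\lambda+\beta^\perp$ with $\lambda'\sim\lambda'+\chi$ is Zariski open. It is nonempty if and only if $\lambda\cdot\beta\sim(\lambda+\chi)\cdot\beta$ for every factor of every slice in (S2).
\end{Lem}
\begin{proof}
Form the two cokernels of (\ref{eq:mult}) over the hyperplane $\lambda+\beta^\perp$. By (R4), the set where both vanish is open. It is nonempty exactly when their associated varieties miss $Y_\zeta$ for very general $\zeta\in\beta^\perp$. By (R1)--(R3), this means that the corresponding cokernels vanish for all slices at points of $Y_\zeta$.
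\end{proof}

\begin{Lem}\label{Lem:failure}
Consider a quiver with one vertex, dimension $n\geqslant1$ and framing $w$, and let $z<\frac w2$. Suppose that one of the following holds:
\begin{itemize}
\item there is no loop, $w\geqslant2n$, and $z-\frac w2\in\Z$;
\item there is one loop, $z-\frac w2$ has denominator $n$, and $(n,w)\neq(1,1)$.
\end{itemize}
Then abelian localization fails for $\A_z^\theta$ with $\theta>0$. Symmetrically, it fails for $\A^\theta_{-z}$ with $\theta<0$.
\end{Lem}
\begin{proof}
Take the integer $k\geqslant0$ for which $z_0=z+k$ lies in $[\frac w2-1,\frac w2)$. Then either $z_0\geqslant0$, or $w=1$ and $z_0>-\frac12$. In both cases $(z_0,\theta)$ is admissible.

If there is no loop, put $P=\C$. If there is a loop, note that the stabilizer of a regular nilpotent $x\in\gl_n$ is the product of the scalars and a unipotent group. Since $n(z_0-\frac w2)\in\Z$, the orbit of $x$ carries a rank 1 equivariant connection with twist $z_0-\frac w2$. Let $P$ be its direct image to $\gl_n$.

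The module $M=P\otimes\C[\Hom(V,W)]$ lies in $\mathcal C_{z_0}$. Its singular support contains a stable point, namely an injective map $V\rightarrow W$ or, respectively, $x$ together with a map that is injective on $\ker x$. So $F=\pi^\theta M\neq0$. The eigenvalues of $\Phi(\operatorname{id}_V)$ on $M$ are at least $\frac{nw}2>nz_0$. So $\Gamma(F)=M^{z_0}=0$ by Proposition \ref{Prop:exact}.

The line bundle $O(k)$ is globally generated and has no higher cohomology. Hence $\A^\theta_{z,k}$ is generated by its global sections. A nonzero section of $F(-k)$ would give a nonzero map $\A^\theta_{z,k}\rightarrow F$, and so a nonzero section of $F$. Therefore $\Gamma^\theta_z$ kills $F(-k)$.
\end{proof}

\begin{Prop}\label{Prop:necessary}
If abelian localization holds for $\A^\theta_\lambda$, then (\ref{eq:main}) holds.
\end{Prop}
\begin{proof}
Let $\alpha=m\beta$ be resonant, where $\beta$ is a real root or $\delta$. Take $\zeta$ as in (S2). Since $\M(v-\alpha,w)\neq\varnothing$, the moment map in dimension $v-\alpha$ is a submersion at some point of its zero fiber. Being homogeneous, it is onto. So there is a semisimple framed representation of dimension $v-\alpha$ over $\zeta$.

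Add to it $m$ copies of a simple representation of dimension $\beta$. If $\beta=\delta$, choose one that is not yet a summand. The slice at the resulting point of $Y_\zeta$ has a factor whose framing is at least $2\Delta(\alpha)/m$. Its dimension is at least $m$, with equality if $\beta=\delta$.

Take $\chi=N\theta$ with $N\gg0$. By Lemma \ref{Lem:translation}, $\lambda\sim\lambda+\chi$. By Lemma \ref{Lem:rank1}, the same relation holds for our factor. By Lemma \ref{Lem:translation} again, abelian localization holds for the factor at $(\lambda\cdot\beta,\theta\cdot\beta)$. Now Lemma \ref{Lem:failure} gives $\sgn(\theta\cdot\beta)\,\lambda\cdot\beta\geqslant\Delta(\alpha)/m$.
\end{proof}

\subsection{Crossing a non-resonant wall}
\begin{Prop}\label{Prop:wall}
Let $\theta^+,\theta^-$ lie in adjacent chambers of the arrangement $\{\alpha^\perp\mid0<\alpha\leqslant v\}$. Let $\alpha^\perp$ be the hyperplane between them, with $\alpha$ primitive and $\pm\theta^\pm\cdot\alpha>0$. Suppose that no multiple of $\alpha$ is resonant for $\lambda$. Then abelian localization holds for $\A_\lambda^{\theta^+}$ if and only if it holds for $\A_\lambda^{\theta^-}$.
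\end{Prop}
\begin{proof}
By Lemma \ref{Lem:translation}, it suffices to find one $\lambda'\in\lambda+\Z^\ell$ where abelian localization holds for both $\theta^\pm$. Indeed, each of the two statements is then equivalent to $\lambda\sim\lambda'$.

Take $\lambda_0\in\lambda+\Z^\ell$, and let $\chi_0$ be a lattice point of the common facet, far from its boundary. Then $\lambda_0+\chi_0$ is regular. It also satisfies the admissibility inequalities for both $\theta^\pm$ at all vectors not proportional to $\alpha$.

Suppose first that $(\alpha,r)\neq(\delta,1)$. Then $\Delta(k\alpha)\geqslant k$ for all $k\geqslant1$. As $\alpha$ is primitive, we can choose $\lambda_0$ with $|\Re\lambda_0\cdot\alpha|\leqslant\frac12$. Then $\lambda'=\lambda_0+\chi_0$ forms an admissible pair with both $\theta^\pm$, and Proposition \ref{Prop:admissible} applies.

Now let $\alpha=\delta$ and $r=1$. Dominance of $\nu$ forces $v=n\delta$. By hypothesis, $\lambda\cdot\delta-\frac12$ is not a rational number with denominator between $2$ and $n$. Choose $\lambda_0$ and a generic $\chi$ with $\Re\lambda_0\cdot\delta<0<\Re(\lambda_0+\chi)\cdot\delta$. By Proposition \ref{Prop:admissible}, abelian localization holds at $(\lambda_0+\chi_0,\theta^-)$ and at $(\lambda_0+\chi_0+\chi,\theta^+)$.

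By \cite{GG}, the factors in (S2) are quantized by the spherical rational Cherednik algebras of the groups $S_k$, $k\leqslant n$. Their parameters lie in $\lambda\cdot\delta-\frac12+\Z$, so the corresponding Hecke algebras are semisimple. Hence these Cherednik algebras are simple, \cite[Theorem 3.1]{BEG}. The maps (\ref{eq:mult}) for the factors are nonzero, being isomorphisms over the smooth locus, so they are onto.

The possible $\chi_0$ are Zariski dense in $\delta^\perp$. By Lemma \ref{Lem:rank1}, we can choose one with $\lambda_0+\chi_0\sim\lambda_0+\chi_0+\chi$. By Lemma \ref{Lem:translation}, $\lambda'=\lambda_0+\chi_0$ is as required.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem \ref{Thm:main}]
Choose a generic $\theta'$ in a chamber whose closure contains $\Re\lambda$. The pair $(\lambda,\theta')$ is admissible.

(1) The necessity of (\ref{eq:main}) is Proposition \ref{Prop:necessary}. Conversely, assume (\ref{eq:main}). Then $\lambda$ is regular, so abelian localization holds for $\A_\lambda^{\theta'}$ by Proposition \ref{Prop:admissible}. For resonant $\alpha$, both $\theta\cdot\alpha$ and $\theta'\cdot\alpha$ have the sign of $\lambda\cdot\alpha\neq0$. So a shortest gallery of chambers from $\theta'$ to $\theta$ crosses only walls to which Proposition \ref{Prop:wall} applies. Hence abelian localization holds for $\A_\lambda^\theta$.

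(2) By Section \ref{SS_reduction}, the last two conditions are equivalent to each other, and also to derived localization for $\A^{\theta'}_\lambda$. Since $\Gamma^{\theta'}_\lambda$ is exact, this is the same as abelian localization for $\A_\lambda^{\theta'}$. By Propositions \ref{Prop:admissible} and \ref{Prop:necessary}, the latter holds if and only if $\lambda$ is regular.
\end{proof}

\end{document}
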